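\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\Lambda}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\half}{\lfloor n/2\rfloor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}
\title{Equivelar toroids with many flag-orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Equivelar $(n+1)$-toroids are quotients of regular tessellations of Euclidean $n$-space by lattices. Collins and Montero classified those with at most $n$ flag-orbits. For cubic toroids we extend the classification to fewer than $\binom n{\half}$ flag-orbits, in terms of explicit gluing data. For arbitrary $k$ we show that a $k$-orbit cubic toroid is determined by a core of rank at most $1+(2+o(1))\log k/\log n$, where the constant $2$ is optimal. We also count symmetry types asymptotically, and find all possible numbers of flag-orbits when $n=4$.
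\end{abstract}

\section{Introduction}

Toroids are the higher-dimensional analogues of maps on the torus, and they are a basic source of highly symmetric abstract polytopes \cite[Chapter 6]{ARP}. Their classification has advanced by allowing, step by step, either more dimensions or less symmetry.

The regular and chiral maps on the torus are described by Coxeter and Moser \cite{CoM}, and all the equivelar ones by Brehm and K\"uhnel \cite{BK}. McMullen and Schulte \cite{MS} found the regular toroids of every rank. Hubard, Orbani\'c, Pellicer and Weiss \cite{HOPW} classified the equivelar tessellations of the $3$-dimensional torus. In arbitrary dimension, the furthest result we know of is that of Collins and Montero \cite{CM}, who treat $(n+1)$-toroids with at most $n$ flag-orbits.

Here we replace the bound $n$ by $\binom n{\half}\sim 2^n\sqrt{2/(\pi n)}$, and we prove a structure theorem that holds for any number of flag-orbits. A toroid is \emph{cubic} if it has type $\{4,3^{n-2},4\}$, so that it is given by a sublattice of $\Z^n$. Two constructions of such lattices appear in our list.

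For a binary linear code $C\le\F_2^n$, let $\LL_C=\{x\in\Z^n: x\bmod 2\in C\}$.

For the second construction, let $D_m$ be the lattice of integer vectors with even sum, and let $D_m^*=\Z^m\cup(\Z^m+h)$, where $h=(\frac12,\dots,\frac12)$. For $m\ge3$ and $d\ge1$ the group $\Gamma_m(d)=(dD_m^*\cap\Z^m)/dD_m$ has order $2$ or $4$. Given a subgroup $M$ of finite index in $\Gamma_m(d)\times\Z^s$, let $\LL_m(d,M)$ be its preimage in $\Z^{m+s}$. Let $j(M)$ be the number of images of $M$ under $\langle\tau\rangle\times B_s$. Here $\tau$ changes the sign of the $m$-th coordinate, and $B_s$ is the group of signed permutations of the last $s$ coordinates. We call $\LL_m(d,M)$ \emph{admissible} unless, for some $a>m$, it contains $d(e_1-e_a)$ and all its vectors satisfy $x_1\equiv x_a \pmod d$.

\begin{theorem}\label{main}
Let $k$ denote the number of flag-orbits.
\begin{enumerate}
\item[(a)] Let $n\ge5$. The cubic $(n+1)$-toroids with $k<\binom n{\half}$ are those in Table~\ref{tab} that satisfy this inequality. Two entries are isomorphic only if they lie in the first row, have the same $m$ and $d$, and have subgroups $M$ in the same orbit of $\langle\tau\rangle\times B_s$.
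\item[(b)] For every $n$, cubic $(n+1)$-toroids correspond bijectively, up to isomorphism, to the reduced cores of Section~\ref{sec:cores}. For $n\ge8$ the core has rank at most $1+2\log k/\log(n/7)$. The constant $2$ cannot be lowered.
\item[(c)] Let $n\ge10$. An integer $k<\binom n5$ occurs for a cubic $(n+1)$-toroid if and only if $k=1$, or $k=j\binom ns$ with $1\le s\le4$ and $j\mid 2^ss!$, or $n$ is even and $k\in\{2,\frac12\binom n{n/2}\}$.
\item[(d)] For type $\{4,3,3,4\}$ the values of $k$ are the divisors of $192$. For types $\{3,3,4,3\}$ and $\{3,4,3,3\}$ they are the divisors of $576$ other than $2,4,6,9$, and each type has exactly two families for each of $k=1,3,8$.
\item[(e)] The cubic $(n+1)$-toroids with $k\le n^t$ have $2^{(1/4+o(1))t^2}$ symmetry types as the integer $t$ tends to infinity, uniformly in $n\ge t$. In total there are $2^{(1/4+o(1))n^2}$ symmetry types.
\end{enumerate}
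\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|}\hline
Dimension & Lattice ($c$ is any positive integer) & $k$\\ \hline
$n=m+s$, $0\le s<\half$ & $\LL_m(d,M)$, admissible & $j(M)\binom ns$\\ \hline
$n=2m$ & $c\LL_C$, with $C=\langle1^m0^m,0^m1^m\rangle$ or its dual & $\frac12\binom nm$\\ \hline
$n=6$ & $c\LL_C$, with $C=\langle111100,001111\rangle$, its dual, & $15$\\
 & or $C=\langle110000,001100,000011\rangle$ & \\ \hline
$n=7$ & $c\LL_C$, with $C$ the Hamming code or its dual & $30$\\ \hline
$n=8$ & $c\LL_C$, with $C$ the extended Hamming code & $30$\\ \hline
\end{tabular}
\caption{Cubic toroids with fewer than $\binom n{\half}$ flag-orbits.}\label{tab}
\end{table}

The cubic toroids of \cite{CM} with $n\ge5$ are the entries with $s=0$, or with $s=1$ and $j(M)=1$. Part (d) corrects the arXiv version of \cite{CM} of February 2018, which lists a $2$-orbit family of type $\{3,3,4,3\}$; that family has three flag-orbits.

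Parts (a) and (b) leave a subgroup $M$ of lower rank as a parameter. This is unavoidable, because every toroid of dimension $s$ reappears in the first row of the table, with $M=0\times L$. When $k$ is close to its maximum $2^{n-1}n!$, part (b) gives no reduction, and part (e) shows how long a full list would be. We do not determine all the values of $k$ beyond those in (c) and (d).

As in \cite{HOPW,CM}, we work with stabilizers of lattices, and the use of Theorem~\ref{DM} below follows \cite{CM}. Placing a lattice between multiples of a root lattice and a weight lattice is classical (see \cite{Feit}), as are gluing and the lattices $\LL_C$ (see \cite{CS}). A gluing description of certain lattices invariant under a single permutation is given in \cite{BF}.

\section{Basic notions}

\subsection{Equivelar toroids}

Let $\cU$ be a regular tessellation whose vertex set is a lattice, and let $G_o$ be the stabilizer of the origin in its symmetry group. For the cubic tessellation $G_o=B_n$. Isometries act on the right. A \emph{toroid} $\cU/\LL$ is the quotient by a sublattice $\LL$ of finite index in the vertex set. As in \cite{CM}, we do not require it to be an abstract polytope. Its \emph{point group} is
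\[K=K(\LL)=\{g\in G_o:\LL g=\LL\}.\]
This group contains $-1$ and does not change when $\LL$ is scaled. We use the following facts from \cite[Lemma 6]{HOPW} and \cite[Lemma 2]{CM}. The toroids $\cU/\LL$ and $\cU/\LL'$ are isomorphic if and only if $\LL'=\LL g$ for some $g\in G_o$. The automorphisms of $\cU/\LL$ are induced by $K$ and the translations, and the number of flag-orbits is $k=[G_o:K]$.

\begin{lemma}\label{cent}
If $K$ is a point group, so is the centralizer in $K$ of any set of rational matrices. A direct product of cubic point groups is a cubic point group in the sum of the dimensions.
\end{lemma}
\begin{proof}
It suffices to treat one matrix $X$. Let $K=K(\LL)$ and $Y=1+X/N$, with $N$ a large integer. An element $g\in G_o$ preserves $\LL Y$ if and only if $YgY^{-1}\in GL(\LL)$. The group $GL(\LL)$ is closed and discrete, and $YgY^{-1}\to g$ as $N\to\infty$. So for large $N$ the condition means that $g\in K$ and $gX=Xg$. Now scale $\LL Y$ into the vertex set. For products, take a direct sum of lattices and centralize the projection onto one summand.
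\end{proof}

\subsection{Permutation groups}

We need some known bounds. A primitive group of degree $d$ that does not contain $A_d$ has index at least $\lceil d/2\rceil!$ in $S_d$ (Bochert; see \cite[Theorem 3.3B]{DM}) and order at most $4^d$ \cite{PS}. Every primitive group of degree $d$ has composition length $O(\log d)$ \cite{GPRV}. The group $S_N$ has $2^{N^2/16+o(N^2)}$ subgroups \cite{RT}. We also use the following case of \cite[Theorem 5.2B]{DM}.

\begin{theorem}\label{DM}
Let $n\ge5$ and let $H\le S_n$ have index less than $\binom n{\half}$. Up to conjugacy, one of the following holds.
\begin{enumerate}
\item[(i)] $H$ preserves a set $I$ of size $n-s$, where $s<\half$, and contains $\Alt(I)$.
\item[(ii)] $n=2m$ and $H=S_m\wr S_2$, or $n=6$ and $H=S_2\wr S_3$.
\item[(iii)] $(n,H)$ is one of $(5,AGL_1(5))$, $(6,PSL_2(5))$, $(6,PGL_2(5))$, $(7,PSL_3(2))$, $(8,AGL_3(2))$.
\end{enumerate}
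\end{theorem}

\section{Cubic toroids}

Throughout this section $\LL\le\Z^n$ has point group $K$ of index $k$ in $B_n$, and $\bar K$ is the image of $K$ in $S_n$. We write $E_a$ for the sign change of the $a$-th coordinate.

\subsection{Blocks and cores}\label{sec:cores}

A \emph{root} is a vector $\alpha=\pm e_a\pm e_{a'}$ with $a\ne a'$. Its reflection is $R_\alpha:x\mapsto x-\langle x,\alpha\rangle\alpha$. Let $\cR(\LL)$ be the set of roots with $R_\alpha\in K$. Join two coordinates when they support a root of $\cR(\LL)$. The connected components with at least three coordinates are the \emph{blocks} of $\LL$, and all other coordinates are \emph{free}.

After sign changes, the edges of a spanning tree of a block $I$ come from roots $e_a-e_{a'}$, and then $\Sym(I)\le K$. Hence the roots of $\cR(\LL)$ supported on $I$ are either all the $e_a-e_{a'}$ (\emph{type A}) or all the $\pm e_a\pm e_{a'}$ (\emph{type D}).

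\begin{lemma}\label{sand}
Let $\cR$ be the root system of type A or D on a set $I$ of at least three coordinates. Then $\cR\subseteq\cR(\LL)$ if and only if there is a positive integer $d$ with
\begin{equation}\label{eq:sand}
d\beta\in\LL\quad\text{and}\quad\langle\LL,\beta\rangle\subseteq d\Z\qquad\text{for all }\beta\in\cR.
\end{equation}
In that case $d$ is the least positive integer with $d\beta\in\LL$. A root $\alpha$ whose support meets $I$ then belongs to $\cR(\LL)$ if and only if $d\alpha\in\LL$ and $\langle\LL,\alpha\rangle\subseteq d\Z$.
\end{lemma}
\begin{proof}
For a root $\alpha$, let $d_\alpha$ be the least positive integer with $d_\alpha\alpha\in\LL$. Then $\alpha\in\cR(\LL)$ if and only if $\langle\LL,\alpha\rangle\subseteq d_\alpha\Z$. Two roots of $\cR(\LL)$ with inner product $\pm1$ lie in one $K$-orbit, so they have the same $d_\alpha$. As $\cR$ is connected under this relation, $\cR\subseteq\cR(\LL)$ implies \eqref{eq:sand}.

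Conversely, \eqref{eq:sand} gives $\cR\subseteq\cR(\LL)$ and $d_\beta\mid d$. Choosing $\beta'\in\cR$ with $\langle\beta,\beta'\rangle=1$ shows that $d$ divides $\langle d_\beta\beta,\beta'\rangle=d_\beta$. The last assertion follows because $\alpha$ has inner product $\pm1$ with some root of $\cR$.
\end{proof}

\begin{lemma}\label{alt}
If $|J|\ge5$ and $\Alt(J)\le\bar K$, then $J$ is contained in a block.
\end{lemma}
\begin{proof}
It suffices to treat $J=\{1,\dots,5\}$. Lift $(123)$ and $(345)$ to $K$ and take fourth powers. This gives lifts of order $3$ that fix all other coordinates. After changing the signs of some of the coordinates $1,2,4,5$, both lifts are permutation matrices. Thus $K$ contains the permutation matrices of $\Alt(J)$, and their $\Z$-span $\mathcal A$ maps $\LL$ into itself. We have the matrix identities
\[(12)+(34)=1+(12)(34),\qquad (12)+(13)+(23)=1+(123)+(132).\]
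By the first, disjoint transpositions of $J$ are negatives of each other modulo $\mathcal A$. The cycle $(45),(12),(34),(15),(23),(45)$ has odd length, so $2\cdot(45)\in\mathcal A$. The second identity gives $3\cdot(45)\in\mathcal A$. Hence $(45)\in\mathcal A$, and $\Sym(J)\le K$.
\end{proof}

A \emph{layout} divides $\{1,\dots,n\}$ into $b\ge0$ intervals $I_i$ of sizes $m_i\ge3$ and $f\ge0$ singletons. It gives each interval a type, A or D, and a positive integer $d_i$. Let $\cR_i$ be the root system of that type on $I_i$, and let $W_i$ be its reflection group. Put $W=\prod W_i$ and
\[Q_i=d_i\Z\cR_i,\qquad P_i=\{x\in\Z^{I_i}:\langle x,\cR_i\rangle\subseteq d_i\Z\},\qquad \Gamma=\prod_{i=1}^bP_i/Q_i\times\Z^f.\]
For type D we have $P_i/Q_i=\Gamma_{m_i}(d_i)$. For type A the classes of $(1,\dots,1)$ and $d_ie_a$ identify $P_i/Q_i$ with $\Z^2/\langle(d_i,-m_i)\rangle$. So each of the $\rho=b+f$ factors of $\Gamma$ has at most two generators, however large $m_i$ is.

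A \emph{core} $\cC$ of \emph{rank} $\rho$ is a layout together with a subgroup $M$ of finite index in $\Gamma$. Let $\LL(\cC)$ be the preimage of $M$ in $\prod P_i\times\Z^f$.

Let $\tau_i$ be $-1$ on $I_i$ for type A, and the sign change of the last coordinate of $I_i$ for type D. A \emph{standard map} between layouts is a permutation followed by some of the $\tau_i$ and some sign changes of singletons. The permutation must send singletons to singletons, and send each interval, in order, to one with the same size, type and $d_i$. An \emph{isomorphism} of cores is a standard map that carries one subgroup $M$ to the other. Thus $\Aut(\cC)$ is a subgroup of $B_\rho$.

For $a\in I_i$, let $v_i\in\Gamma$ be the class of $d_ie_a$, and let $t_i:\Gamma\to\Z/d_i$ be induced by $x\mapsto x_a$. Neither depends on $a$. The core is \emph{reduced} if none of the following occurs, for any $i$ and either sign.
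\begin{enumerate}
\item[(C1)] $I_i$ has type A, $2v_i\in M$, and $2t_i$ vanishes on $M$.
\item[(C2)] For some $j\ne i$ we have $d_j=d_i$ and $v_i\pm v_j\in M$, and $t_i\pm t_j$ vanishes on $M$.
\item[(C3)] For some singleton $a$ we have $v_i\pm d_ie_a\in M$, and $t_i\pm x_a$ vanishes modulo $d_i$ on $M$.
\item[(C4)] $\Aut(\cC)$ contains two non-commuting reflections in roots supported on the singletons.
\end{enumerate}

\begin{theorem}\label{cores}
The map $\cC\mapsto\cU/\LL(\cC)$ is a bijection from isomorphism classes of reduced cores to isomorphism classes of cubic $(n+1)$-toroids. For reduced $\cC$ the point group is $W\rtimes\Aut(\cC)$, so
\[k=\frac{2^nn!}{|W|\,|\Aut(\cC)|}.\]
\end{theorem}
\begin{proof}
By Lemma~\ref{sand}, the lattices $\LL(\cC)$ with a given layout are exactly the lattices that satisfy \eqref{eq:sand} for every pair $(\cR_i,d_i)$. By the same lemma, one of (C1)--(C3) occurs precisely when $\cR(\LL)$ contains a root outside $\cR_i$ whose support meets $I_i$, for some $i$. If none occurs, then (C4) says that there is a block among the singletons. So $\cC$ is reduced if and only if the blocks of $\LL(\cC)$ are the $I_i$, with root systems $\cR_i$. In particular, after a signed permutation every lattice comes from a reduced core.

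Let $\cC,\cC'$ be reduced and let $\LL(\cC)g=\LL(\cC')$ with $g\in B_n$. Then $g$ maps each $\cR_i$ to some $\cR'_j$, and $d_i=d'_j$. The stabilizer of $\cR_i$ in $B_{m_i}$ is $W_i\rtimes\langle\tau_i\rangle$. Hence $g$ is, in a unique way, an element of $W$ followed by a standard map. The group $W$ acts trivially on $\Gamma$, so this standard map is an isomorphism of cores. The converse is clear, and $\cC'=\cC$ gives the point group.
\end{proof}

\subsection{The rank of the core}

The next lemma shows that the free coordinates cannot carry much symmetry. Put $w(f)=2^{\lfloor f/2\rfloor}\lfloor f/2\rfloor!$, the order of $S_2\wr S_{\lfloor f/2\rfloor}$.

\begin{lemma}\label{perm}
Let $H\le S_f$ contain no group $\Alt(J)$ with $|J|=5$. Then $|H|^2\le(9/4)^ff!$. Moreover, there is an absolute constant $f_0$ such that $|H|\le w(f)$ whenever $f\ge f_0$.
\end{lemma}
\begin{proof}
Divide each non-trivial orbit into minimal sets of imprimitivity, called \emph{parts}; a primitive orbit is a single part. The stabilizer of a part acts primitively on it. Let $q_d$ be the number of parts of size $d$, and let $N$ be the kernel of the action on the parts. Write $N^\Delta$ for the group induced on a part $\Delta$, and $N_\Delta$ for its pointwise stabilizer in $N$.

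Put $c_d=d!$ for $d\le4$. For $d\ge5$, let $c_d$ be the maximum of $\sqrt{d!}$ and the orders of the primitive groups of degree $d$ not containing $A_d$. Call $\Delta$ \emph{giant} if $|\Delta|\ge5$ and $N^\Delta\ge\Alt(\Delta)$. If $\Delta$ is not giant, then $|N^\Delta|\le c_{|\Delta|}$, since $N^\Delta$ is normal in a primitive group.

For each giant $\Delta$ there is another part $\Delta'$ with $N_{\Delta'}\le N_\Delta$. Otherwise each normal subgroup $N_{\Delta'}$ induces at least $\Alt(\Delta)$ on $\Delta$. Taking iterated commutators, so does their intersection, and then $\Alt(\Delta)\le H$, a contradiction. Since $N^\Delta$ is a quotient of $N^{\Delta'}$, either $|\Delta'|>|\Delta|$, or $\Delta'$ is a giant of the same size and $N_{\Delta'}=N_\Delta$.

Discard every giant that has a larger such $\Delta'$. The remaining giants fall into classes of at least two parts with the same size and the same $N_\Delta$; keep one from each class. Then $N$ acts faithfully on the union of the kept giants and the non-giant parts. A class of giants of size $d$ contributes a factor at most $d!\le c_d^2$ to $|N|$. Therefore
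\begin{equation}\label{eq:H}
|H|\le\prod_{d\ge2}q_d!\,c_d^{\,q_d}.
\end{equation}
The row group and the column group of a $q\times d$ array intersect trivially, so
\begin{equation}\label{eq:rc}
(qd)!\ge d!^{\,q}\,q!^{\,d}.
\end{equation}
Bochert's bound gives $c_d^2\le2^dd!$ for $d\ge5$, and $c_d^2\le(9/4)^dd!$ holds for $d\le4$. The first assertion follows from \eqref{eq:H} and \eqref{eq:rc}.

By \cite{PS} there is a constant $d_0$ with $c_d^2=d!$ for $d\ge d_0$. For $d\ge3$, inequality \eqref{eq:rc} gives $(q!\,c_d^q)^2/(qd)!\le(c_d^2/d!)^q/q!$. This is bounded in $q$ for each $d$, and is at most $1$ for $d\ge d_0$. So, with $x=2q_2$ and an absolute constant $A$,
\[|H|^2\le A\,w(x)^2\prod_{d\ge3}(dq_d)!.\]
Also $w(f)^2\ge w(x)^2(f-1)!/x!$, because $w(f)/w(x)$ is the product of the even integers in $(x,f]$.

Let $f$ be large. If $q_d=0$ for all $d\ge3$, then \eqref{eq:H} gives $|H|\le w(f)$. If $0<dq_d\le f-2$ for some $d\ge3$, then $x!\prod_{d\ge3}(dq_d)!\le f!/\binom f2\le(f-1)!/A$, and again $|H|\le w(f)$.

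Otherwise there are $q$ parts, all of one size $d\ge3$, with $qd\ge f-1$. If $q=1$, then $|H|\le4^f$ by \cite{PS}. If $d<d_0$, then $|H|\le f^{f/3}2^{O(f)}$. If $q\ge2$ and $d\ge d_0$, then $|H|^2\le f!/q!^{\,d-2}\le2^{-(f-1)/6}f!$. In each case $|H|^2\le(f-1)!\le w(f)^2$.
\end{proof}

\begin{theorem}\label{rank}
Let a $k$-orbit cubic toroid have a reduced core of rank $\rho$, with $f$ singletons and blocks of sizes $m_1,\dots,m_b$. Put $\mu=n!/\prod m_i!$.
\begin{enumerate}
\item[(i)] We have $k^2\ge(4/9)^f\mu$. If $n\ge8$, then $\rho\le1+2\log k/\log(n/7)$, and the constant $2$ is optimal.
\item[(ii)] If $f\ge f_0$, then $k\ge\binom nf f!/w(f)$. Equality is attained for every possible pair $(n,f)$, that is, whenever $n=f$ or $n\ge f+3$.
\end{enumerate}
\end{theorem}
\begin{proof}
The subgroup of $\bar K$ that preserves every block is $\prod\Sym(I_i)\times H$, where $H$ permutes the free coordinates. By Lemma~\ref{alt}, Lemma~\ref{perm} applies to $H$. We have
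\[k\ge[S_n:\bar K]\ge\frac{\mu}{b!\,|H|}.\]
Choose two disjoint transversals $T_1,T_2$ of the blocks. The group $S_f\times\Sym(T_1)\times\Sym(T_2)$ meets $\prod\Sym(I_i)$ trivially, so $\mu\ge f!\,b!^2$. Hence $k^2\ge\mu^2/\bigl((9/4)^ff!\,b!^2\bigr)\ge(4/9)^f\mu$.

If $b\ge1$, then $f\le\rho-1$ and $\mu\ge n!/(n-\rho+1)!\ge(n/e)^{\rho-1}$. If $b=0$, then $f=\rho=n$ and $\mu\ge(n/e)^n$. Since $9e/4<7$, both cases give $k^2\ge(n/7)^{\rho-1}$.

The inequality in (ii) follows from $|\bar K|\le(n-f)!\,|H|$. For equality, take the direct sum of $3\Z^{n-f}$, of $\lfloor f/2\rfloor$ copies of $D_2$ and, if $f$ is odd, of $5\Z$. Its point group contains all sign changes, and $\bar K=S_{n-f}\times(S_2\wr S_{\lfloor f/2\rfloor})$. When $f=n$ is even, this example has $\rho=n$ and $k=1\cdot3\cdots(n-1)\le n^{n/2}$. So the constant $2$ in (i) cannot be lowered.
\end{proof}

Theorems~\ref{cores} and~\ref{rank} prove Theorem~\ref{main}(b).

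\subsection{Cubic toroids with fewer than $\binom n{\half}$ flag-orbits}

We first treat lattices with one dominant block.

\begin{lemma}\label{giant}
Let $n=m+s$ with $m\ge3$ and $m>s$. The lattices for which $\{1,\dots,m\}$ is a block of type D are the admissible lattices $\LL_m(d,M)$. Such a lattice gives $j(M)\binom ns$ flag-orbits. Two of them give isomorphic toroids if and only if they have the same $d$ and their subgroups $M$ lie in one orbit of $\langle\tau\rangle\times B_s$.
\end{lemma}
\begin{proof}
The first assertion is Lemma~\ref{sand}. Indeed, in the presence of the type D roots, a root joining the block to a coordinate $a>m$ is conjugate to $e_1-e_a$. No other block has size $m$, so any isomorphism lies in $B_m\times B_s$ and preserves $d$. The even signed permutations in $B_m$ act trivially on $\Gamma_m(d)$, and the quotient of $B_m\times B_s$ by them is $\langle\tau\rangle\times B_s$. Finally, $B_m\times B_s$ has index $\binom ns$ in $B_n$.
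\end{proof}

The next lemma adapts the analysis in \cite{CM} of lattices invariant under even sign changes.

\begin{lemma}\label{trans}
Let $n\ge3$. Suppose that $\bar K$ is transitive and that $K$ contains all even sign changes. Then for some $c\ge1$, either $\LL=c\LL_C$ with $C$ a non-zero $\bar K$-invariant code, or $2cD_n\subseteq\LL\subseteq2cD_n^*$.
\end{lemma}
\begin{proof}
By transitivity we may scale $\LL$ so that it projects onto $\Z$ in every coordinate. The matrix $(1-E_1E_2)+(1-E_1E_3)-(1-E_2E_3)$ sends $x$ to $4x_1e_1$. Hence $4\Z^n\subseteq\LL$. Also $2x_ae_a+2x_{a'}e_{a'}\in\LL$ for all $x\in\LL$ and $a\ne a'$. If some $x\in\LL$ has coordinates of both parities, it follows that $2\Z^n\subseteq\LL$. Otherwise $\LL\subseteq2D_n^*$, and a vector with odd coordinates gives $2D_n\subseteq\LL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Let $k<\binom n{\half}$, and apply Theorem~\ref{DM} to $\bar K$.

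Suppose that (i) holds, and put $m=n-s$. If $m=4$, then $(n,s)$ is $(5,1)$ or $(6,2)$. In both cases $k<2\binom ns$, so $K=B_4\times B_s$ and $I$ is a block of type D. If $m\ge5$, then $I$ lies in a block by Lemma~\ref{alt}, and equals it because $\bar K$ preserves $I$. If this block had type A, then $K\le\pm S_m\times B_s$ and
\[k\ge2^{m-1}\binom ns\ge2^{n-1}\ge\binom n{\half}.\]
So it has type D, and Lemma~\ref{giant} gives the first row of the table.

In cases (ii) and (iii), $\bar K$ is transitive and its index exceeds $\frac14\binom n{\half}$. So $K$ meets the group of sign changes in a subgroup of index at most $2$. By transitivity this subgroup contains the even sign changes. The second alternative of Lemma~\ref{trans} would give $\bar K=S_n$. Hence $\LL=c\LL_C$ and $\bar K=\Aut(C)$. In particular $C$ is not $S_n$-invariant. We list the possible codes.

Let $\bar K$ be one of the wreath products in (ii). Let $U$ be the code of words that are constant on each set of imprimitivity. If $C\not\subseteq U$, then adding a suitable word to its image under a transposition gives a word of weight $2$ inside one of these sets. Thus $C\supseteq U^\perp$. So $C$ or $C^\perp$ is a submodule of $U$, which is the natural permutation module of $S_2$ or $S_3$. Discarding the $S_n$-invariant codes leaves the second and third rows of the table.

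In case (iii) with $n=5$ or $6$, an element of order $5$ acts non-trivially on some composition factor of $\F_2^n$, which therefore has dimension at least $4$. So $C$ or $C^\perp$ has dimension at most $2$, and is fixed pointwise by all elements of order $5$. These generate a transitive group, so $C$ is $S_n$-invariant, a contradiction.

For $n=7$ the code is cyclic. The cyclic codes of length $7$ that are not $S_7$-invariant are the Hamming codes and their duals.

For $n=8$, regard words as polynomial functions on $\F_2^3$. A polynomial of degree $r\ge1$ has a difference of degree $r-1$, and the successive quotients of the filtration by degree are irreducible under $GL_3(2)$. By induction, an invariant code consists of all polynomials up to some degree. Only degree $1$, the extended Hamming code, fails to be $S_8$-invariant.

Conversely, the listed codes have the stated groups. For the Hamming codes this is well known, and for the others it follows from the maximality of the wreath products in $S_n$. These lattices have no block of size greater than $n/2$. Each of them determines $c$, and determines $C$ up to equivalence. With Lemma~\ref{giant}, this proves the claim about isomorphisms.
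\end{proof}

As an illustration we write out the first case beyond \cite{CM}. For even $m$, let $D_m^+=D_m\cup(D_m+h)$.

\begin{corollary}
Let $n\ge6$. The cubic $(n+1)$-toroids with $2n$ flag-orbits are given by the following lattices, where $c,\ell\ge1$:
\begin{enumerate}
\item[(i)] $2cD_{n-1}+\Z(c,\dots,c,\ell)$, with $\ell\ne c$ if $n$ is even;
\item[(ii)] for odd $n$, also $2cD^+_{n-1}+\Z(0,\dots,0,\ell)$ and $2cD^+_{n-1}+\Z(2c,0,\dots,0,\ell)$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Table~\ref{tab} we have $s=1$ and $j(M)=2$. This forces $d=2c$ to be even, and we identify $\Gamma_m(d)$ with $D_m^*/D_m$. The group $M$ is generated by a subgroup $M_0\le\Gamma_m(d)$ and one element $(\gamma,\ell)$.

For odd $m$, the group $\Gamma_m(d)$ is cyclic and $\tau$ inverts it. So $j(M)=2$ exactly when $M_0=0$ and $\gamma=\pm h$. For even $m$, it is elementary abelian and $\tau$ exchanges the two half-integral classes. So, up to $\tau$, either $M_0=0$ and $\gamma=h$, or $M_0=\langle h\rangle$ and $\gamma\in\{0,e_1\}$. Admissibility fails only in (i), when $m$ is odd and $\ell=c$.
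\end{proof}

\subsection{The possible numbers of flag-orbits}

\begin{lemma}\label{orders}
For $1\le s\le4$, every even divisor of $2^ss!$ is the order of a point group in $B_s$, except possibly $24$ when $s=3$. Apart from the orders $128$ and $192$, the group may be taken to be the centralizer in $B_s$ of a set of rational matrices.
\end{lemma}
\begin{proof}
We use Lemma~\ref{cent}. The groups $B_s$ and $\{\pm1\}$ are centralizers. So is the stabilizer $\pm S_s$ of the line through $(1,\dots,1)$, which has order $12$ for $s=3$ and $48$ for $s=4$. Centralizing $(123)$ as well gives $\pm\langle(123)\rangle$, of order $6$. Direct products give the order $4$ for $s=2$, the orders $4,8,16$ for $s=3$, and the orders $4,8,12,16,24,32,64,96$ for $s=4$. Finally, $D_2\oplus D_2$ and $2D_4^+$ have point groups of orders $128$ and $192$.
\end{proof}

Since $-1\in K$, this proves Theorem~\ref{main}(d) for type $\{4,3,3,4\}$.

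\begin{proof}[Proof of Theorem~\ref{main}(c)]
Let $k<\binom n5$. By part (a), either $k=\frac12\binom n{n/2}$, or $k=j(M)\binom ns$ with $s\le4$. If $s=0$, then $j(M)\le2$, and $j(M)=2$ is possible exactly when $n$ is even. If $s\ge1$, then $-1$ induces an element of order $2$ in $\langle\tau\rangle\times B_s$ that fixes $M$. Hence $j(M)\mid2^ss!$.

It remains to realize every divisor $j$ of $2^ss!$ for $1\le s\le4$. Take $d$ even and identify $\Gamma_m(d)$ with $D_m^*/D_m$. Any fixed $M$ gives an admissible lattice for large $d$, because it contains $0\times N\Z^s$ for some $N\ge1$. If $L\le\Z^s$ has point group of index $i$ in $B_s$, then $M=0\times L$ has $j(M)=i$. By Lemma~\ref{orders}, the only values of $j$ still missing have the form $2i$, where $i$ is the index for one of the following lattices:
\begin{itemize}
\item a lattice $L$ with point group $\{\pm1\}$;
\item a lattice $L$ with point group $\pm\langle(123)\rangle$, for $s=3,4$;
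\item $L=2D_3^*$, for $s=3$.
\end{itemize}
For even $m$, the subgroup $M=\langle h\rangle\times L$ has $j(M)=2i$.

For odd $m$ we have $\Gamma_m(d)\cong\Z/4$, with $\tau$ acting as $-1$. In each of the three cases there is a surjection $\varphi:L\to\Z/4$ whose kernel is $K(L)$-invariant. In the first case any surjection will do. In the second, take the coordinate sum divided by its least positive value on $L$. In the third, take the quotient by $2D_3$. The stabilizer of $M=\{(\varphi(y),y):y\in L\}$ then projects isomorphically onto $K(L)$, so $j(M)=2i$.
\end{proof}

\section{Toroids of type $\{3,3,4,3\}$ and $\{3,4,3,3\}$}

By duality it suffices to treat $\{3,3,4,3\}$. We identify $\mathbb R^4$ with the quaternions and take as vertex set the Hurwitz order $\cH=D_4^*$. The following facts are standard (see \cite{CSm}). Every left ideal of $\cH$ is principal. The units of $\cH$ form the binary tetrahedral group $2T$, which has index $2$ in the binary octahedral group $2O$. The group $G_o=[3,4,3]$ has order $1152$ and consists of the maps
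\[x\mapsto a^{-1}xb,\qquad x\mapsto a^{-1}\bar xb\qquad(a,b\in2O,\ ab\in2T).\]
Thus $G_o/\pm1$ is a subgroup of $S_4\wr S_2$ that contains $A_4\wr S_2$.

Let $N\le G_o$ consist of the maps $x\mapsto a^{-1}xb$ with $a,b\in Q_8$. The group $N/\pm1=V_4\times V_4$ is minimal normal and self-centralizing in $G_o/\pm1$. So it is the only minimal normal subgroup. Put $\theta=\mathbf i+\mathbf j+\mathbf k$, $\omega=(-1+\theta)/2$ and $u=\mathbf i-\mathbf j$. Note that $\cH u=D_4$ and $u^{-1}\omega u=\bar\omega$.

\begin{theorem}\label{f4}
Up to isomorphism, the toroids of type $\{3,3,4,3\}$ with fewer than $12$ flag-orbits are given by the positive integer multiples of the following lattices:
\[\cH,\ D_4\quad(k=1);\qquad\Z^4,\ D_2\oplus D_2\quad(k=3);\qquad\cH\theta,\ D_4\theta\quad(k=8).\]
Every divisor $k\ge12$ of $576$ is also the number of flag-orbits of such a toroid.
\end{theorem}
\begin{proof}
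Since $-1\in K$, we have $k\mid576$.

Suppose first that $N\le K$. The group $N$ consists of signed permutations, contains the even sign changes, and induces $V_4$ on the coordinates. The non-zero $V_4$-invariant codes are $\langle1111\rangle$, three codes of dimension $2$, the even weight code and $\F_2^4$. By Lemma~\ref{trans}, $\LL$ is a rational multiple of one of eight lattices. Two of them, $\cH$ and $D_4$, are $G_o$-invariant. The next three are $\Z^4$, $D_4^+$ and $D_4^+E_1$, spanned by the three cosets of $Q_8$ in $2T$. The last three are the copies of $D_2\oplus D_2$, spanned by the three cosets of $Q_8$ among the elements of $\cH$ of norm $2$. Each triple is a $G_o$-orbit. So $k=1$ or $k=3$, with the lattices stated.

If $k\le6$, the action of $G_o/\pm1$ on the cosets of $K$ is not faithful, because $576\nmid6!$. If $k=9$, then $K$ is a Sylow $2$-subgroup. In both cases $N\le K$. This excludes $k=2,4,6,9$.

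Let $k=8$. After conjugation, $K$ contains the Sylow $3$-subgroup generated by left and right multiplication by $\omega$. Since $|K/\pm1|=72$ and $[G_o:N]=36$, the group $(K\cap N)/\pm1$ is non-trivial. It is a proper subgroup of $V_4\times V_4$ invariant under this Sylow subgroup, so it is one of the two factors. Applying $x\mapsto\bar x$ if necessary, we find that $K$ contains
\[K_1=\{x\mapsto axb:a\in2T,\ b\in\langle-\omega\rangle\}\]
with index $2$. The normalizer of $K_1$ in $G_o$ has order $144$, and is generated by $K_1$ and $x\mapsto u^{-1}xu$. So it equals $K$.

Now $\LL$ is a left ideal, say $\LL=\cH q$, and $q\omega q^{-1}$ is a unit of order $3$. All such units are conjugate to $\omega$ under $2T\cup2Tu$. Hence $\LL=Jz$, with $J\in\{\cH,D_4\}$ and $z\in\mathbb Q(\omega)$. Invariance under conjugation by $u$ means that $Jz=J\bar z$, that is, $\bar z/z\in\langle-\omega\rangle$. So $z$ is a rational multiple of a power of $\omega$, or of $\theta$ times a power of $\omega$. The first case gives a regular toroid, and the second gives a multiple of $\cH\theta$ or $D_4\theta$.

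Conversely, these two lattices are invariant under the group of order $144$ above, so their $k$ divides $8$. Their generators have norms $3$ and $6$, so they are not multiples of $\cH$, of $D_4$, or of each other. Hence $k=8$. None of the six lattices in the statement is a proper integer multiple of a sublattice of $\cH$, so only integer multiples occur.

Finally we realize the larger divisors. The point group of $\Z^4$ is $B_4$. By Lemmas~\ref{cent} and~\ref{orders} there are point groups of orders $96,64,48,32,24,16,12,8,6,4,2$.

Consider next the plane spanned by $e_1-e_2$ and $e_2-e_3$, and its orthogonal complement. Each contains a hexagon of roots of $G_o$. So the stabilizer of the plane lies in a product of two dihedral groups of order $12$, and contains $\pm(S_3\times S_3)$. It does not contain the map that is $-1$ on the first plane and $1$ on the second, since this map sends $e_1$ to $(-\frac13,\frac23,\frac23,0)$. Hence it has order $72$. Centralizing the rotation of order $3$ in one plane, or in both, gives the orders $36$ and $18$. By Lemma~\ref{cent} all three are point groups. The indices of the fourteen groups found are the divisors of $576$ that are at least $12$.
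\end{proof}

This completes Theorem~\ref{main}(d). The family listed in \cite{CM} as having two flag-orbits is generated by $(-1,1,1,1)$ and its permutations. In our coordinates it consists of the multiples of $D_4^+E_1$, which lies in the orbit of $\Z^4$.

\section{Symmetry type of cubic toroids}

The \emph{symmetry type graph} \cite{CDHT} of a toroid has the flag-orbits as vertices, with an edge labelled $i$ between orbits that contain $i$-adjacent flags. It is the Schreier graph of $K$ in $G_o$ with respect to the linear parts of the distinguished generators of the symmetry group of $\cU$. So two toroids of the same Schl\"afli type have the same symmetry type if and only if their point groups are conjugate.

To count these classes we need a bound on generators. The method of passing through primitive components and induced modules is standard; compare \cite{LMM}.

\begin{lemma}\label{gens}
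Let $X$ be a permutation group of degree $N\ge2$, and let $S$ be a Sylow $p$-subgroup with $r$ orbits. Then $X$ is generated by $S$ and $O(r\log^3N)$ further elements.
\end{lemma}
\begin{proof}
Pass to the pointwise stabilizers of the orbits of $X$, one orbit at a time. In each orbit $O$, choose an unrefinable chain of systems of imprimitivity, and a chief series for each of the $O(\log N)$ resulting primitive groups. By \cite{GPRV} this yields a normal series of $X$ with $O(\log^2N)$ factors for each $O$.

Each such factor $Y$ embeds as an $X$-invariant subgroup of a product $\prod_{\Delta\in\Sigma}V_\Delta$. Here $\Sigma$ is a system of imprimitivity in $O$, and $V_\Delta$ is a chief factor of the primitive group attached to $\Delta$. Thus $V_\Delta$ is a product of $O(\log N)$ isomorphic simple groups. If $S$ has $r_O$ orbits on $O$, it has at most $r_O$ orbits on $\Sigma$.

If $V_\Delta$ is a $p$-group, then $S$ covers $Y$. If $V_\Delta$ is an abelian $p'$-group, then $\prod V_\Delta$ is a semisimple $S$-module with $O(r_O\log N)$ generators, and so is its submodule $Y$. If $V_\Delta$ is non-abelian, then $Y$ is trivial or subdirect. In the latter case it is a direct product of simple diagonal subgroups, on which $S$ has $O(r_O\log N)$ orbits. Since finite simple groups are $2$-generated, $Y$ is generated by the $S$-conjugates of $O(r_O\log N)$ elements. Summing over all factors proves the lemma.
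\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(e)]
The total count is the case $t=n$, since $2^{n-1}n!\le n^n$.

\emph{Lower bound.} Let $s=\lfloor t\log n/\log(2n)\rfloor=(1-o(1))t$. For a code $C\le\F_2^s$ that contains $1^s$, put
\[L_C=\Z(1,\dots,1)+2C+4\Z^s.\]
The sign change with support $y\in\F_2^s$ preserves $L_C$ if and only if $2y\in L_C$, that is, $y\in C$. Centralizing $\operatorname{diag}(1,\dots,s)$ shows that $C$, as a group of sign changes, is a point group. By Lemma~\ref{cent} so is $B_{n-s}\times C$, and its index is at most $(2n)^s\le n^t$. There are at least $2^{\lfloor(s-1)^2/4\rfloor}$ such codes. For large $t$ we have $n-s\ge2$, so at most $s!$ of them give conjugate groups.

\emph{Upper bound.} Let $k\le n^t$ with $t$ large. By Theorem~\ref{cores}, the conjugacy class of $K$ is determined by the sizes and types of the blocks and by $\Omega=\Aut(\cC)\le B_\rho$. Theorem~\ref{rank} gives $\rho\le3t$ and $\mu\le n^{3t}$.

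There are $2^{O(t\log t)}$ choices of sizes and types. This is clear if $t\ge n^{1/3}$. If $t<n^{1/3}$, every block other than a largest one has a size $m\le n/2$ with $\binom nm\le\mu$. Since $\binom n{6t}\ge(n/6t)^{6t}>n^{3t}$, this forces $m<6t$, and the claim follows.

Fix $0<\varepsilon<\frac12$ and put $Z=t^\varepsilon$. In each orbit of $\Omega$ on the $\rho$ factors of $\Gamma$, choose an unrefinable chain of systems of imprimitivity. Call the orbit \emph{large} if one of the resulting primitive groups has degree $d\ge Z$ and contains $A_d$. Let $z$ be the number of factors outside the large orbits.

By \cite{PS}, a primitive group of degree $d$ arising in a non-large orbit has order at most $Z^{d-1}$. So $\Omega$ induces a group of order at most $Z^z$ on these $z$ factors. The corresponding $z$-tuple of disjoint sets of coordinates has at least $n!/(n-z+1)!\ge(n/e)^{z-1}$ images under $S_n$, and at most $Z^z$ under $\bar K$. Hence $n^t\ge(n/e)^{z-1}Z^{-z}$, which gives
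\[z\le(1+o(1))\,t/(1-\varepsilon).\]

Choose a prime $p$ between $\sqrt Z$ and $2\sqrt Z$, and a Sylow $p$-subgroup $S$ of $\Omega$. In a large orbit, consider a set of imprimitivity $\Delta$ that is divided into $d\ge Z$ smaller sets, on which its stabilizer induces at least $A_d$. If $S$ has a fixed point in $\Delta$, then $S$ is a Sylow subgroup of that stabilizer, and so fixes fewer than $p$ of the $d$ sets. Thus $S$ fixes at most a proportion $p/Z$ of each large orbit. It therefore has $O(t^{1-\varepsilon/2})$ orbits on the factors in large orbits.

The same bound holds in the permutation action of $B_\rho$ of degree $2\rho$, where each factor is taken with both signs. Also $S$ is generated by at most $\rho/(p-1)$ elements. By Lemma~\ref{gens}, $\Omega$ is generated by $O(t^{1-\varepsilon/2}\log^3t)$ elements of $B_\rho$, together with a subgroup of $B_z\le S_{2z}$ supported on the $z$ remaining factors. There are $2^{o(t^2)}$ choices for these elements and for the set of $z$ factors. By \cite{RT} there are at most $2^{z^2/4+o(t^2)}$ choices for the subgroup. Letting $\varepsilon\to0$ completes the proof.
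\end{proof}

\end{document}
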